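\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\fu}{\mathfrak u}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Morse theory and the higher string topology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
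\maketitle

\begin{abstract}
Cohen and Schwarz computed the string topology operation of a single Sullivan chord diagram by counting gradient flow surfaces, under transversality hypotheses. We extend the count to the whole moduli space of bordered surfaces, for every closed oriented manifold and arbitrary Morse--Smale data on its loop space. The resulting operations obey the sewing law. They are the only operations that are given by Thom collapse on families of chord diagrams and are compatible with the unit. In positive genus the operation of a single diagram is always zero, but the higher counts are not. For an odd sphere or a compact connected Lie group, of rank $r$, the lowest degree in which the rational homology of the moduli spaces of genus $g\ge1$ acts nontrivially is exactly $2gr+r(r+1)/2$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $M$ be a closed, connected, oriented manifold of dimension $n\geq 1$, with free loop space $LM$. Let $\cm_{g,p+q}$ be the moduli space of connected surfaces $\Sigma$ of genus $g$ with $p\ge1$ incoming and $q\ge1$ outgoing parametrized boundary circles, and put $k=-\chi(\Sigma)$. The loop product of Chas and Sullivan \cite{ChS} belongs to a system of operations
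\[
\mu_{g,p+q}\colon H_*(\cm_{g,p+q}\times LM^p)\longrightarrow H_{*-kn}(LM^q).
\]
Cohen and Godin \cite{CG} constructed the operations indexed by $H_0(\cm_{g,p+q})$ from Sullivan chord diagrams. Godin \cite{G} constructed higher operations from families of admissible fat graphs.

Cohen and Schwarz \cite{CS} related these operations to Morse theory on $LM$. For a chord diagram they showed that the space of gradient flow surfaces is homotopy equivalent to $Map(\Sigma,M)$ \cite[Theorem 1]{CS}. They also showed that counting isolated gradient flow surfaces computes the operation of the diagram, if the Lagrangians and metrics satisfy certain transversality conditions \cite[Theorem 6]{CS}. For families they transport Godin's umkehr map along a homotopy equivalence, and give no count. Their count therefore sees nothing in positive genus, because Tamanoi \cite{T1} proved that the operation of a single surface of genus $g\ge1$ is zero.

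In this paper we extend the count to all of moduli space and show that it is nonzero in every genus. In Section 1 we first determine exactly which graphs satisfy the conclusion of \cite[Theorem 1]{CS}. We then construct $\mu_{g,p+q}$ as the cap product with a localized Euler class, and prove that every family of graphs is obtained from a family of chord diagrams by capping off extra incoming circles. This characterizes the higher operations: they are the only ones that are given by Thom collapse on families of chord diagrams and for which inserting $[M]$ caps off a circle (Corollary \ref{unique}).

Section 2 contains the main result, Theorem \ref{main}. For arbitrary Morse--Smale data, the count of gradient flow surfaces with slightly perturbed matching conditions is a chain map
\[
C_*(\cm_{g,p+q})\otimes\bigotimes_{i=1}^pC_*^{\ce_i}(LM)\longrightarrow\bigotimes_{j=1}^qC_*^{\ce_{p+j}}(LM)
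\]
which induces $\mu_{g,p+q}$. The count of \cite{CS} is the case of a single chord diagram.

In Section 3 we evaluate the operations over $\Q$ when $M$ is a product of odd spheres and compact connected Lie groups, of total rank $r$. All operations with $q\ge2$ vanish. For $q=1$ and $g\ge1$, classes of degree less than $2gr+r(r+1)/2$ act trivially, and some class of this degree acts nontrivially (Theorem \ref{genus}). For an odd sphere the first nonzero operation of genus $g$ thus comes from $H_{2g+1}$.

Counts over spaces of graphs were developed for Morse functions on $M$ itself by Cohen and Norbury \cite{CN} and by Fromm \cite{F}. On $LM$, Morse models of the product and the coproduct appear in \cite{AS,CHO}. Our Euler class is close in spirit to the diffuse intersection class of Drummond-Cole, Poirier and Rounds \cite{DPR}, and the proof of Theorem \ref{main} uses cellular filtrations in the manner of Abbondandolo and Majer \cite{AM}. Tamanoi \cite{T2} showed that stable classes act trivially. Wahl \cite{W} found nontrivial algebraic operations of high genus for spheres, using cycles on the harmonic compactification of moduli space. Nontrivial higher operations are also known for classifying spaces \cite{HL}. We know of no earlier example, for a closed manifold, of a nonzero operation of positive genus coming from moduli space itself.

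Higher operations have also been constructed by Kupers \cite{Ku}, by Barkan, Steinebrunner and Zhang \cite{BSZ}, and by Bianchi \cite{B}, who states their agreement as an expectation. Corollary \ref{unique} reduces the comparison of any such model with ours, Godin's included, to the two properties above. We do not verify those properties inside the other models, and no proof below depends on doing so. We prove the sewing law on homology only, and we do not treat Floer homology.

Coefficients lie in any commutative ring until Section 3. Identities between operations hold up to signs that depend only on the topological types and the degrees.

\section{Admissible graphs and the space of gradient surfaces}

We use the Morse functions of \cite[\S1]{CS}. Thus $LM=W^{1,2}(S^1,M)$ with $S^1=\R/\Z$. The boundary circles are labelled by Lagrangians with quadratic kinetic term, whose energy functionals $\ce_1,\dots,\ce_{p+q}$ have nondegenerate critical points. These functionals are smooth, bounded below and Palais--Smale, and their Morse indices are finite. For each of them fix a complete metric on $LM$ for which the negative gradient flow is Morse--Smale. No relation among these choices is required, and they may all be equal. The union $LM_{\ce_i}$ of the unstable manifolds includes into $LM$ by a homotopy equivalence \cite[\S1]{CS}.

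Let $\G$ be a connected metric fat graph with a marked point on each boundary cycle, and with $p$ incoming and $q$ outgoing cycles. These have constant speed parametrizations
\[
\alpha^-\colon X=\coprod_pS^1\to\G,\qquad \alpha^+\colon\coprod_qS^1\to\G .
\]
Attaching half-infinite cylinders along $\alpha^\pm$ gives a surface $\Sigma_\G$. A gradient flow surface is a map $\Sigma_\G\to M$ that is a negative gradient trajectory on each cylinder and converges to critical points at the ends. It is determined by its restriction $u$ to $\G$. So the space $\cm^\ce_\G(LM)$ of gradient flow surfaces is the space of edgewise $W^{1,2}$ maps $u\colon\G\to M$ with $u\circ\alpha^-\in\prod_iLM_{\ce_i}$.

\begin{definition}
The graph $\G$ is \emph{admissible} if $\alpha^-$ is injective. In that case we regard $X$ as a subgraph. The remaining closed edges form the \emph{ghost graph} $G$, and the points of $G\cap X$ are its \emph{feet}. If $G$ is a forest, $\G$ is a \emph{chord diagram}.
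\end{definition}

This is Godin's meaning of admissible. In \cite{CS} the word denotes a larger class, which contains the figure eight.

\begin{theorem}\label{type}
The map $\cm^\ce_\G(LM)\to Map(\Sigma_\G,M)$ is a weak equivalence for all $M$ and all Lagrangian labellings if and only if $\G$ is admissible.
\end{theorem}

\begin{proof}
If $\G$ is admissible, then $Map(\G,M)\to LM^p$ is a fibration. The pullback of the equivalence $\prod_i LM_{\ce_i}\to LM^p$ along it is a weak equivalence. This is the argument of \cite[Theorem 4]{CS}.

For the converse, let $M$ be the flat manifold $\R^3/\langle g_0,e_2,e_3\rangle$, where $g_c(x,y,z)=(x+1,c-y,-z)$ and $e_2,e_3$ are unit translations. The axes of $g_0$ and $g_1$ project to disjoint embedded closed geodesics. Take the Lagrangian $\frac12|v|^2+\varepsilon V(t,x)$, where $\|V\|_{C^1}\le1$ and $V$ is generic, so that the critical points are nondegenerate \cite{We}. A loop in the class of $g_c$ lifts to a path with $\gamma(t+1)=g_c\gamma(t)$, and its energy is
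\[
\tfrac12+\tfrac12\|\dot\gamma-e_1\|_{L^2}^2+O(\varepsilon).
\]
At a critical point $|\ddot\gamma|\le\varepsilon$. Each coordinate of $\dot\gamma-e_1$ has a zero, because it has mean zero or is antiperiodic. So the critical values in this class are $\frac12+O(\varepsilon)$. Every loop of $LM_\ce$ in this class therefore has $\|\dot\gamma-e_1\|_{L^2}=O(\sqrt\varepsilon)$. Since $y-c/2$ and $z$ are antiperiodic, the loop is uniformly $O(\sqrt\varepsilon)$-close to a unit speed parametrization of the geodesic.

Suppose that $\alpha^-$ identifies two points. If they lie on one circle, give that circle the class of $g_0$. If they lie on different circles, give these the classes of $g_0$ and $g_1$. For small $\varepsilon$ no gradient flow surface has these classes. But some map $\Sigma_\G\to M$ does, because the incoming circles belong to a free basis of $\pi_1\Sigma_\G$. So the map is not onto on $\pi_0$.
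\end{proof}

\subsection{String operations from families of graphs}

Let $\cg_{g,p+q}$ be the space of admissible graphs of type $(g;p,q)$ whose incoming circles have length one. Marked points count as vertices, and an edge whose length tends to zero is collapsed. We use the following results of Godin \cite{G} and Egas Santander \cite[Theorems A and C]{E}. The space $\cg_{g,p+q}$ is homotopy equivalent to $\cm_{g,p+q}\simeq B\Mod(\Sigma)$. It deformation retracts onto its spine, a finite simplicial complex on whose simplices the edge lengths are affine functions. Attaching the ghost graph of one graph along the outgoing cycles of another models the sewing of surfaces.

A \emph{family} is a map $b\mapsto\G_b$ from a finite complex $B$ to $\cg_{g,p+q}$. Fix one, and put $\cb=B\times LM^p$. The spaces $V_b=H_1(\G_b,X;\R)$ form a flat bundle $V$ of rank $k$. Mapping classes act on it by symplectic and unipotent blocks, so we may fix an orientation of $V$. An element $v\in V_b$ is a chain of ghost edges whose boundary lies on the feet. The formula $\langle v,v'\rangle=\sum_e\mathrm{length}(e)\,v_ev'_e$ defines a continuous inner product on $V$. The components $G_c$ of the ghost graph give an orthogonal splitting $V_b=\bigoplus_cV_c$.

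Embed $M$ in $\R^N$. Let $\pi$ be the nearest point projection onto $M$, and let $P_x$ be the orthogonal projection onto $T_xM$. Define a section of $\Hom(V,\R^N)\cong V\otimes\R^N$ over $\cb$ by
\[
s_0(b,\gamma)(v)=\gamma(\p v).
\]
Its zero set $Z$ consists of the pairs for which $\gamma$ extends to a map $\G_b\to M$ that is locally constant on $G$. Viewed in $V\otimes\R^N$, the element $s_0$ assigns a vector to each oriented ghost edge. These vectors are the derivatives of a unique extension $h\colon\G_b\to\R^N$ of $\gamma$ that is affine on ghost edges, the harmonic extension. In particular $|s_0|^2=\int_G|dh|^2$. Where $|s_0|$ is small, put $u=\pi\circ h$, and define a symmetric endomorphism $A$ of $V\otimes\R^N$ by
\[
\langle Aj,j'\rangle=\int_G\langle P_uj,j'\rangle .
\]

\begin{lemma}\label{bundle}
For small $\epsilon>0$ the following holds on $\cu=\{|s_0|<\epsilon\}$. The eigenspaces of $A$ with eigenvalue greater than $\frac12$ form an oriented subbundle $\cn$ of rank $kn$. On $Z$ it equals $\bigoplus_cV_c\otimes T_{u(G_c)}M$. If $\Pi$ is the orthogonal projection onto $\cn$, then $s=\Pi s_0$ satisfies $s=s_0+O(|s_0|^2)$, so the zero set of $s$ is $Z$.
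\end{lemma}

\begin{proof}
All constants are uniform, because $B$ is compact and there are finitely many combinatorial types. Let $x_c$ be the value of $\gamma$ at some foot of $G_c$, and put $\cn'=\bigoplus_c V_c\otimes T_{x_c}M$. By Cauchy--Schwarz, $h(G_c)$ has diameter $O(|s_0|)$. So $A$, and hence $\Pi$, is within $O(|s_0|)$ of the projection onto $\cn'$. The space $V_c$ has a basis consisting of closed cycles and simple paths between feet. On a closed cycle $s_0$ vanishes. On a path its value is a chord of $M$ with endpoints $O(|s_0|)$-close to $x_c$, so its normal component at $x_c$ is $O(|s_0|^2)$. Thus $s_0$ is within $O(|s_0|^2)$ of $\cn'$, which proves the estimate.

Choose an oriented basis $v_1,\dots,v_k$ of $V_b$ with $v_i\in V_{c(i)}$. It orients $\cn'=\bigoplus_iv_i\otimes T_{x_{c(i)}}M$, and hence $\cn$, independently of the basis. For graphs near $\G_b$ the splitting of $V$ refines that of $V_b$, so this orientation is continuous.
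\end{proof}

The outgoing loops define a map $\rho=u\circ\alpha^+\colon\cu\to LM^q$. It is continuous because $dh$ is bounded on $G$ and translations and dilations act continuously on $L^2$.

\begin{definition}
Let $e\in H^{kn}(\cu,\cu\setminus Z)$ be the pullback under $s$ of the Thom class of $\cn$. The \emph{string operation} of the family is
\[
\mu\colon H_*(\cb)\to H_*(\cb,\cb\setminus Z)\cong H_*(\cu,\cu\setminus Z)\xrightarrow{\ \cap e\ }H_{*-kn}(\cu)\xrightarrow{\ \rho_*\ }H_{*-kn}(LM^q).
\]
When $B$ is the spine we write $\mu_{g,p+q}$.
\end{definition}

The operation is natural in $B$. It does not depend on the embedding, since enlarging $N$ changes nothing and any two embeddings become isotopic. We will also use two other freedoms. First, only the homotopy class of $\rho|_Z$ matters, because $LM^q$ is an absolute neighbourhood retract. Second, $\Pi$ may be replaced near $Z$ by a projection $\Pi'$ onto any subbundle that agrees with $\cn$ on $Z$. Indeed $\Pi$ identifies the two bundles near $Z$, and $\Pi\Pi's_0=s+o(|s|)$. Both remarks remain valid after pulling back along a map to $\cb$.

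To \emph{cap} an incoming circle, collapse it to a point and prune the dangling edge that may result. This defines a map $\mathrm{cap}\colon\cg_{g,(1+p)+q}\to\cg_{g,p+q}$, which glues a disc into the thickened surface. We regard $[M]$ as the class of the constant loops.

\begin{proposition}\label{props}
\begin{itemize}
\item[(a)] For a family of chord diagrams, $Z$ is locally flat of codimension $kn$ in $\cb$, and $e$ is its Thom class. So $\mu$ is the Thom collapse onto $Z$, followed by the Thom isomorphism and by restriction to the outgoing cycles.
\item[(b)] $\mu_{g,(1+p)+q}(z\times[M]\times y)=\pm\mu_{g,p+q}(\mathrm{cap}_*z\times y)$.
\item[(c)] The operation of a sewn family is the composite of the operations of the two families.
\end{itemize}
\end{proposition}

For a single diagram, (a) is the definition of the operation in \cite{CG,CS}. In (c) the graphs may be disconnected, provided that each component has incoming and outgoing cycles. The construction is unchanged in that case.

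\begin{proof}
(a) Work near $(b_0,\gamma_0)\in Z$, and choose a chart of $M$ around the image of each tree $G_c$ of $\G_{b_0}$. The formula for $s_0$, read in these charts, defines a map $s_1$ to $\bigoplus_c\Hom(V_c,\R^n)=\R^{kn}$. It has zero set $Z$ and agrees with $s$ up to a small relative error. Since $G_c$ is a tree, $\p$ identifies $V_c$ with the $0$-chains of total weight zero on its feet. Select all feet but one in each tree, $k$ feet in total. Translate $\gamma$ in the chart near each selected foot, using a cutoff equal to $1$ near that foot. This is a local action of $\R^{kn}$, which translates $s_1$ through a linear isomorphism. Hence $(\cb,Z)$ is locally $(\R^{kn}\times Z,0\times Z)$, with $s_1$ as the first projection.

(b) Use hats for the uncapped family, and let $X_0$ be the extra circle. Then $V$ is the kernel of the map $\p_0\colon\hat V\to\R$ that takes the total weight of the boundary on $X_0$. Let $v_0$ be orthogonal to $V$ with $\p_0v_0=1$. It is supported on the ghost components that meet $X_0$. Put the constant loop $x$ on $X_0$. In the splitting $\hat V=V\oplus\R v_0$ we get
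\[
\hat s_0=(s_0,\ x-x'),\qquad x'=-\gamma(\p v_0|_X).
\]
On $Z$, the point $x'$ is the value of the locally constant extension at the collapsed circle. So $\hat Z$ is the graph of $x'$ over $Z$, and there $\hat\cn=\cn\oplus T_{x'}M$. We may therefore use the section $(s,P_{\pi x'}(x-x'))$. Its second component vanishes transversally along the graph $x=\pi x'$. Thus $\hat e$ restricts to the product of $e$ with the Thom class of this graph. On $\hat Z$ the two output maps differ by a monotone reparametrization, so they are homotopic. This gives (b).

(c) Let $\G''$ be obtained by attaching the ghost graph of $\G'$ along the outgoing cycles of $\G$. There is an exact sequence $0\to V\to V''\to V'\to0$, and we identify $V'$ with the orthogonal complement of $V$. The harmonic extension $h$ over $\G$ has $dh\in V\otimes\R^N$, so $dh$ integrates to zero over the part of any element of $V'$ that lies in $G$. Hence
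\[
s_0''=\big(s_0,\ s_0'(b',h\circ\alpha^+)\big).
\]
It follows that $Z''=Z\cap\rho^{-1}Z'$. The splitting respects ghost components, so $\cn''=\cn\oplus\rho^*\cn'$ on $Z''$. Project $s_0''$ by $\Pi\oplus\rho^*\Pi'$, and deform $h$ linearly to $u$. The zero set does not change, because $h=u$ wherever $s=0$. We end with $(s,\rho^*s')$, so $e''=e\cup\rho^*e'$. On $Z''$ the output of $\G''$ is the composite of the two outputs, up to reparametrization.
\end{proof}

\subsection{Reduction to chord diagrams}

The space of chord diagrams of a fixed type is too small to model moduli space \cite{G}. This defect disappears if we are allowed to add incoming circles.

\begin{theorem}\label{lift}
For every family $B\to\cg_{g,p+q}$ there is a family of chord diagrams $B\to\cg_{g,(m+p)+q}$, for some $m$, from which it is recovered by capping the first $m$ circles.
\end{theorem}

\begin{proof}
By compactness there is $\delta>0$ such that every cycle in every ghost graph of the family contains an edge of length at least $2\delta$. Each ghost edge has two sides, and each side is an oriented segment of an outgoing cycle. Measure position on a side by the fraction $\theta\in[0,1]$ of its length. The first half of one side lies opposite the second half of the other.

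Choose a finite set $T\subset\coprod_qS^1$ that avoids the marked points. Make it so dense that, for every $b$, every side of length at least $2\delta$ contains a point of $T$ with $\theta\in[0.2,0.3]$. Let $\chi,\psi$ be continuous functions with values in $[0,1]$ such that:
\begin{itemize}
\item $\chi=1$ on $[0.2,0.3]$ and $\chi=0$ outside $[0.1,0.4]$;
\item $\psi=0$ on $[0,\delta]$ and $\psi=1$ on $[2\delta,\infty)$.
\end{itemize}
If $\tau\in T$ falls at position $\theta$ on a side of a ghost edge of length $\ell$ in $\G_b$, put $t_\tau(b)=\chi(\theta)\psi(\ell)$. Otherwise put $t_\tau(b)=0$. This is continuous in $b$, because every edge persists in nearby graphs and the new edges are short.

We add one incoming circle for each $\tau\in T$, in two stages. First take the points $\tau$ on first halves of ghost sides. At such a point attach, on that side, a ghost edge of length $\max(1-2t_\tau,0)$ that ends on a new circle. For $t_\tau\ge\frac12$ the circle touches the old edge. We then separate the two pieces of the old edge by an arc of the circle of length $t_\tau-\frac12$. The points with $t_\tau>0$ are distinct in $\G_b$, so these modifications do not interfere.

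All remaining points of $T$ have $t_\tau=0$. At each of them attach a ghost edge of length one ending on a new circle. The second half of a side may have been lengthened by the inserted arcs. In that case place its points of $T$ at the same proportions of its new length. Mark each new circle at its foot, or at the first of its two feet.

The resulting graph is admissible and depends continuously on $b$. Its ghost graph is obtained from the old one by cutting edges and by adding edges that end at new feet. Every old cycle is cut, so the ghost graph is a forest. Capping the new circles restores $\G_b$.
\end{proof}

\begin{corollary}\label{unique}
The $\mu_{g,p+q}$ are the only operations $H_*(\cg_{g,p+q}\times LM^p)\to H_{*-kn}(LM^q)$ that are given by Thom collapse on families of chord diagrams and satisfy Proposition \ref{props}(b), with the same signs.
\end{corollary}

\begin{proof}
Apply Theorem \ref{lift} to the spine. By (b), the operation of the spine is that of a family of chord diagrams with $[M]$ inserted $m$ times. The latter is prescribed by (a).
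\end{proof}

\section{Higher operations by counting gradient flow surfaces}

Let $B$ be a finite simplicial complex, and suppose that the edge lengths of the family are affine on each simplex. The main example is the spine, for which $C_*(B)$ is a chain model of $\cm_{g,p+q}$. We give $LM^p$ and $LM^q$ the product flows, whose Morse complexes are the tensor products of the $C_*^{\ce_i}(LM)$. Write $|a|$ for the index of a critical point $a$.

If the ghost graph has a cycle, then $s$ is not transverse to zero, whatever the Lagrangians and metrics are. So we perturb the matching conditions and leave the flows alone.

\begin{definition}
A \emph{perturbation} consists of a map $f\colon LM^p\to LM^p$ homotopic to the identity, a section $\zeta$ of $\cn$ that vanishes where $|s_0|\ge\epsilon/2$, and a map $\tilde\rho\colon\cu\to LM^q$ homotopic to $\rho$. For a simplex $\sigma$ of $B$ and critical points $a\in LM^p$, $a'\in LM^q$, let $\cm(\sigma;a,a')$ be the set of $(b,\gamma)\in\sigma^\circ\times W^u(a)$ such that
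\[
(b,f\gamma)\in\cu,\qquad s(b,f\gamma)=\zeta(b,f\gamma),\qquad\tilde\rho(b,f\gamma)\in W^s(a').
\]
Its expected dimension is $d=\dim\sigma+|a|-|a'|-kn$. The perturbation is \emph{regular} if $\cm(\sigma;a,a')$ is empty when $d<0$, and if the equations are $C^1$ and transverse at all solutions when $d=0$.
\end{definition}

A solution gives a map $\Sigma_{\G_b}\to M$. On the graph it is $u(b,f\gamma)$. On collars of the graph it is given by the two homotopies. On the rest of the cylinders it consists of gradient trajectories from $a$ and to $a'$. These are the gradient flow surfaces with collars of \cite[\S1.1]{CS}. Without perturbation there are no collars, and the equation $s=0$ says that the ghost edges are constant. An isolated transverse solution has a sign, determined by the orientations of $\sigma$, $\cn$, $W^u(a)$ and $W^u(a')$.

\begin{theorem}\label{main}
Let $M$ be any closed oriented manifold, with any Morse--Smale data as in Section 1.
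\begin{itemize}
\item[(i)] There are regular perturbations arbitrarily $C^0$-close to $(\mathrm{id},0,\rho)$. They can be chosen so that every $\cm(\sigma;a,a')$ is a manifold of the expected dimension.
\item[(ii)] For every regular perturbation, the formula
\[
\nu(\sigma\otimes a)=\sum_{|a'|=\dim\sigma+|a|-kn}\#\cm(\sigma;a,a')\,a'
\]
counts finitely many points and defines a chain map of degree $-kn$,
\[
\nu\colon C_*(B)\otimes\bigotimes_{i=1}^pC_*^{\ce_i}(LM)\longrightarrow\bigotimes_{j=1}^qC_*^{\ce_{p+j}}(LM).
\]
\item[(iii)] Under the natural isomorphism between Morse homology and singular homology, $\nu$ induces the string operation $\mu$. For the spine it induces $\mu_{g,p+q}$.
\end{itemize}
\end{theorem}

To recover \cite[Theorem 6]{CS}, let $B$ be a single chord diagram and take $f=\mathrm{id}$ and $\zeta=0$. Let $\tilde\rho$ be a smooth retraction onto $Z$ followed by the outgoing map of the reduced diagram. The Transversality Conditions 1 and 3 of \cite{CS} make this perturbation regular, and $\nu$ is their count.

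\begin{proof}[Proof of (i)]
Let $\varphi_\delta$ be a standard mollifier supported in $[-\delta,\delta]$, and fix a small $\delta_0>0$. For a loop in $\R^N$ put
\[
S\gamma=\varphi_{\delta(\gamma)}*\gamma,\qquad \delta(\gamma)=\delta_0^2\big/\big(1+\|\dot\gamma\|_{L^2}^2\big).
\]
Then $\|S\gamma-\gamma\|_\infty\le\delta_0$, and $S\gamma(t)$ is smooth in $(t,\gamma)$. Let $f=\pi\circ S$ on each factor.

Choose finitely many sections $\zeta_i$ of $\Hom(V,\R^N)$ over $B$ that span every fibre and are smooth on simplices. For example, multiply flat sections over the open stars of vertices by barycentric coordinates. Let $\chi$ be a smooth function with $\chi(0)=1$ that vanishes on $[\epsilon^2/4,\infty)$. For real numbers $c_i$ and small $\eta\in W^{1,2}(S^1,\R^N)^q$, put
\[
\zeta=\chi(|s_0|^2)\sum_ic_i\,\Pi\zeta_i,\qquad\tilde\rho=\pi\circ(S\rho+\eta).
\]

The equations are smooth on $\sigma^\circ\times LM^p$. Indeed $s$, $\Pi$ and $\zeta$ are smooth functions of the edge lengths and of the values of $f\gamma$ at the feet. The loop $\rho(b,f\gamma)$ is a concatenation of paths that are smooth in $(t,b,\gamma)$, over intervals that vary smoothly with $b$. So its energy and its mollification are smooth.

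At a solution $\chi\ne0$. Otherwise $s=0$, so $s_0=0$ and $\chi=1$. Hence the derivative of $s-\zeta$ in the $c_i$ is onto. The map $\tilde\rho$ does not depend on the $c_i$, and its derivative in $\eta$ is onto. The solutions for all $(c,\eta)$ therefore form a separable Hilbert manifold. Its projection to the parameters is Fredholm of index $d$, since $W^u(a)$ has finite dimension and $W^s(a')$ has finite codimension. There are countably many triples $(\sigma,a,a')$, so the Sard--Smale theorem gives (i).
\end{proof}

We prove the rest with filtrations, so that no gluing of trajectories is needed. Let $Y$ be $LM^p$ or $LM^q$, with flow $\phi_t$. Let $Y_j$ be the union of the stable manifolds, and $F_j$ the union of the unstable manifolds, of the critical points of index at most $j$. Forward trajectories starting in a compact set are compact up to breaking, and the index drops along a broken trajectory \cite{AM}. This has two consequences.
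\begin{itemize}
\item[\bf(M1)] The sets $Y_j$ are open and exhaust $Y$. The difference $Y_j\setminus Y_{j-1}$ is the topological disjoint union of the stable manifolds of index $j$.
\item[\bf(M2)] If $K\subset Y_j$ is compact and $O\supset F_j$ is open, then $\phi_T(K)\subset O$ for all large $T$.
\end{itemize}

By (M1) and the Thom isomorphism, $H_*(Y_j,Y_{j-1})$ is concentrated in degree $j$, where it is the Morse chain group. The generator $a$ is represented by a small disc $D_a\subset W^u(a)$. The coefficient of $a$ in a relative class is its intersection number with $W^s(a)$. In particular the connecting homomorphism is the Morse differential. The natural isomorphism in (iii) is the cellular one for this filtration.

This isomorphism is induced by a chain map $\iota$ from Morse chains to singular chains, of the form
\[
\iota(a)=D_a+w_a,\qquad w_a\text{ a chain in }Y_{|a|-1}.
\]
To construct $\iota$ by induction, let $|a|=j$. The cycles $\iota(\p a)$ and $\p D_a$ agree in $H_{j-1}(Y_{j-1},Y_{j-2})$. Since $H_{j-1}(Y_{j-2})=0$, their difference bounds a chain $w_a$ in $Y_{j-1}$.

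\begin{proof}[Proof of (ii) and (iii)]
From now on $Y_j$ refers to $LM^q$ and $F_j$ to $LM^p$. Put $m=kn$. Pull $\cu$, $\cn$, $s$, $\zeta$ and $\tilde\rho$ back along $\mathrm{id}\times f$, keeping their names. The zero set $\tilde Z$ of $s-\zeta$ is closed in $\cb$, and $s-\zeta$ defines a class $\tilde e\in H^m(\cu,\cu\setminus\tilde Z)$. All the sections $s-t\zeta$ are nonzero where $|s_0|>\epsilon/2$. So $\tilde e$ and $\tilde\rho$ define the same operation $\mu$ as $e$ and $\rho$ do.

Consider the increasing open sets
\[
O_j=\cb\setminus\{y\in\tilde Z:\tilde\rho(y)\notin Y_{j-m}\},\qquad U_j=O_j\cap\tilde\rho^{-1}(Y_{j-m}).
\]
They satisfy $U_j\cap\tilde Z=O_j\cap\tilde Z$. Excision and the cap product with $\tilde e$ give maps
\[
\mu_j\colon H_j(O_j,O_{j-1})\to H_j\big(U_j,\,U_{j-1}\cup(U_j\setminus\tilde Z)\big)\to H_{j-m}(U_j,U_{j-1})\xrightarrow{\tilde\rho_*}H_{j-m}(Y_{j-m},Y_{j-m-1}).
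\]
These commute with the connecting homomorphisms, up to the sign $(-1)^m$. They are also compatible with the maps $H_j(O_j)\to H_{j-m}(Y_{j-m})$ defined in the same way, and these in turn are compatible with $\mu$.

Since there are no solutions of negative expected dimension, we have
\begin{equation}\label{inside}
\sigma\times F_i\subset O_j\qquad\text{whenever }\dim\sigma+i\le j .
\end{equation}
Restrict attention to the finitely many critical points $a$ below a given energy level. They span a subcomplex. On it define a chain map to singular chains of $\cb$ by
\[
\Xi_T(\sigma\otimes a)=\sigma\times\phi_T\iota(a).
\]
The set of $\gamma$ with $\sigma\times\{\gamma\}\subset O_j$ is open, because $\sigma$ is compact. So \eqref{inside} and (M2) show that the following holds for all large $T$, with $j=\dim\sigma+|a|$. The chain $\sigma\times\phi_TD_a$ lies in $O_j$, while
\[
\sigma\times\phi_Tw_a,\qquad \p\sigma\times\phi_TD_a,\qquad \sigma\times\phi_T\p D_a
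\]
lie in $O_{j-1}$.

Thus $\nu'(x)=\mu_j[\Xi_Tx]$, for $x$ of degree $j$, is a chain map into the Morse complex of $LM^q$. If $x$ is a cycle, then $\Xi_Tx$ is a cycle in $O_j$ that represents $[x]\in H_j(\cb)$. Its image in $H_{j-m}(Y_{j-m})$ maps to $\mu[x]$ in $H_{j-m}(LM^q)$ and to $\nu'(x)$ in the relative group. Hence $\nu'$ induces $\mu$.

It remains to see that $\nu'=\nu$. The coefficient of $a'$ in $\nu'(\sigma\otimes a)$ is the value on $\sigma\times\phi_TD_a$ of the product of $\tilde e$ with the pullback of the Thom class of $W^s(a')$. This product is supported on
\[
\{y\in\tilde Z\cap O_j:\tilde\rho(y)\in W^s(a')\}.
\]
The union of these sets over all $a'$ of index $j-m$ is $O_j\setminus O_{j-1}$, which is closed in $O_j$. It therefore meets $\sigma\times\phi_TD_a$ in a compact subset of the interior. By regularity this subset is finite, and each of its points contributes its sign.

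Finally, every point of $W^u(a)\setminus\phi_TD_a$ lies on $\phi_{T'}\p D_a$ for some $T'\ge T$. Since $\sigma\times\phi_{T'}\p D_a\subset O_{j-1}$, there are no further solutions. So the coefficient is $\#\cm(\sigma;a,a')$. The energy level was arbitrary, and the proof is complete.
\end{proof}

\section{Odd spheres, Lie groups and operations of positive genus}

In this section coefficients are rational, $B$ is the spine, and $M$ is a product of odd-dimensional spheres and compact connected Lie groups. Then $H^*(M)$ is an exterior algebra on odd generators $x_1,\dots,x_r$. We call $r$ the rank of $M$.

\begin{theorem}\label{genus}
Let $M$ have rank $r\ge1$, and put $d(g,r)=2gr+r(r+1)/2$.
\begin{itemize}
\item[(i)] If $q\ge2$, then $\mu_{g,p+q}=0$.
\item[(ii)] If $g\ge1$ and $j<d(g,r)$, then $H_j(\cm_{g,p+1})$ acts trivially, for every $p$.
\item[(iii)] If $g\geq 1$ and $p=r(2g+r+1)$, then some class in $H_{d(g,r)}(\cm_{g,p+1})$ acts nontrivially.
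\end{itemize}
\end{theorem}

A \emph{matrix coefficient} of $\mu$ is a class in $H^*(B)$ of the form $z\mapsto\langle y,\mu(z\times w)\rangle$, with $y\in H^*(LM^q)$ and $w\in H_*(LM^p)$. Equivalently, it is a K\"unneth component of the image of $e\cup\rho^*y$ in $H^*(B\times LM^p)$. We first determine the span of these classes, and then find its lowest degree.

\subsection{A formula for the operations}

Let $q=1$. The lattice $\Lambda=H_1(\Sigma;\Z)$ has rank $l=2g+p$. It contains the classes $\delta_1,\dots,\delta_p$ of the incoming circles, and the quotient $H=\Lambda/\langle\delta_i\rangle$ has rank $2g$. Let $\eta_i$ be an arc from the $i$th incoming circle to the outgoing one. The cocycle $\phi\mapsto\phi\eta_i-\eta_i$ of $\Mod(\Sigma)$ defines a class $\xi_i\in H^1(B;\Lambda)$.

We take products with coefficients in the exterior algebra of $\Lambda_\Q$, and identify $\bigwedge^l\Lambda_\Q$ with $\Q$. For $a\in\Z^p$ and $J\subset\{1,\dots,p\}$, put $\xi(a)=\sum_i a_i\xi_i$ and
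\[
\Omega_J(a)=\frac{\xi(a)^{2g+|J|}}{(2g+|J|)!}\wedge\bigwedge_{i\notin J}\delta_i\ \in H^{2g+|J|}(B).
\]
Let $W_r\subset H^*(B)$ be the span of all products $\Omega_{J_1}(a^1)\cdots\Omega_{J_r}(a^r)$.

For an odd class $x\in H^*(M)$, let $x^{(i)}\in H^*(LM^p)$ be its pullback by evaluation at the base point of the $i$th loop. Let $\bar x^{(i)}$ be its integral over the $i$th loop. Put
\[
\xi[x]=\sum_i\big(\bar x^{(i)}\xi_i+x^{(i)}\delta_i\big).
\]
The multinomial theorem gives
\begin{equation}\label{expand}
\frac{\xi[x]^l}{l!}=\sum_J\pm\,\Omega_J\big(\bar x^{(1)},\dots,\bar x^{(p)}\big)\prod_{i\notin J}x^{(i)} .
\end{equation}

The next lemma is the topological form of a familiar fact about abelian schemes. That fact underlies Hain's formula \cite{H} for the double ramification cycle, which corresponds to $\Omega_\emptyset(a)$.

\begin{lemma}\label{torus}
Let $L$ be an oriented local system of lattices of rank $l$ over a finite complex, and let $\ct=L\otimes\R/\Z$. Let $\xi\in H^1(-;L)$ be the obstruction to lifting a given section of $\ct$ to $L\otimes\R$. Then this section pulls the Thom class of the zero section back to $\pm\xi^l/l!$ in rational cohomology.
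\end{lemma}

\begin{proof}
It suffices to compare the Thom class with $\xi^l/l!$ on $\ct$ itself, for the tautological class $\xi$. Multiplication by $2$ is a covering of $\ct$ of degree $2^l$. It acts by $2^i$ on the $i$th row of the Serre spectral sequence, so its transfer acts by $2^{l-i}$. A class of degree $l$ that is fixed by the transfer is therefore determined by its restriction to the fibres. The Thom class of the zero section is fixed. So is $\xi^l/l!$, because $\xi$ pulls back to $2\xi$. Both classes have integral $\pm1$ over a fibre.
\end{proof}

\begin{proposition}\label{formula}
The matrix coefficients of $\mu_{g,p+q}$ vanish if $q\ge2$, and they span $W_r$ if $q=1$. In the latter case, for suitable generators $x_\kappa$ and a constant $c\neq0$,
\begin{equation}\label{closed}
e\cup\rho^*\ev^*(x_1\cdots x_r)=c\prod_{\kappa=1}^r\xi[x_\kappa]^l\qquad\text{in }H^*(B\times LM^p).
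\end{equation}
\end{proposition}

\begin{proof}
\emph{The circle.} Let $M=\R/\Z$. The formula $\hat s(v)=\gamma(\p v)$ defines a section of the torus bundle
\[
\ct=\Hom\big(H_1(\G,X;\Z),\R/\Z\big).
\]
Its zero set is $Z$, and near $Z$ its small real lift is $s+o(|s|)$. So $e$ is the pullback of the Thom class of the zero section. To multiply $e$ by $\rho^*\ev^*d\theta$ for some output, attach a ghost edge at the marked point of that output. Add its free end $*$ to $X$ and set $\gamma(*)=0$. The product is then the pullback of the Thom class for the enlarged torus bundle. The cohomology of $LS^1$ is generated by $\ev^*d\theta$ and the functions of the winding number.

Suppose $q\ge2$, and fix output winding numbers $b_1,\dots,b_q$. The $j$th outgoing cycle is the sum of a ghost chain $v_j$ and a chain in $X$. Let $I_j\in\R$ be the integral of $d\gamma$ over the latter. Then $\hat s(v_j)\equiv-I_j$ modulo $\Z$, and on $Z$ the number $I_j$ is the $j$th output winding number. Form the fibre product $\tilde\ct$ of $\ct$ with $\R^q$ over $(\R/\Z)^q$, using evaluation on the $v_j$. The section $(\hat s,(b_j-I_j)_j)$ of $\tilde\ct$ vanishes exactly on the part of $Z$ with the chosen winding numbers. Since $q\ge2$, the class $v_1\in V$ is nonzero. So the real dual bundle has a section with value $1$ on $v_1$. Translating by a large multiple of it removes all zeros over any given compact set. The same argument applies to the enlarged bundles. Thus all matrix coefficients vanish.

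Suppose $q=1$, and consider the enlarged bundle. Its lattice is
\[
H^1(\Sigma,\p_{in}\Sigma\cup*)\cong H^1(\Sigma,\p\Sigma)\cong\Lambda .
\]
The section $\hat s$ is additive in $\gamma$. For the constant loop $\theta$ on the $i$th circle it is $\theta\delta_i$. For the identity loop on the $i$th circle, real lifts of $\hat s$ correspond to relative homotopy classes of extensions $\Sigma\to\R/\Z$. One extension is the Pontrjagin--Thom map of the arc $\eta_i$, so the obstruction class is $\xi_i$. Up to signs common to all $i$, which we absorb in the definitions, the class of $\hat s$ is therefore $\xi[d\theta]$. Lemma \ref{torus} gives \eqref{closed}. By \eqref{expand}, its K\"unneth components span $W_1$.

For $e$ itself the lattice is $\Lambda/\langle\sum_i\delta_i\rangle$. So $e$ is a multiple of $\xi[d\theta]^{l-1}\wedge\sum_i\delta_i$, whose components also lie in $W_1$. The output winding number is the sum of the input winding numbers, so these two classes give all the matrix coefficients.

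\emph{Products.} For a product embedding of $M_1\times M_2$ we have $\cn=\cn_1\oplus\cn_2$ and $s=(s_1,s_2)$. So $e=\pm e_1\cup e_2$, and the proposition passes to products. In particular it holds for a torus $F$. There \eqref{closed} holds for any basis $t_1,\dots,t_r$ of $H^1(F)$, because a change of basis multiplies the right side by the $l$th power of the determinant. A compact connected Lie group is diffeomorphic to the product of a torus and a semisimple group. So it remains to treat odd spheres $S^n$ with $n\ge3$ and semisimple groups.

\emph{Localization.} Let the circle $\T$ act on $S^n\subset\R^2\oplus\mathbb C^{(n-1)/2}$ by scalars on the second summand. On a group, let it act by conjugation through a regular circle subgroup. The fixed set is an $r$-torus $F$ with equivariantly trivial normal bundle. Write $H^*_\T(\mathrm{pt})=\Q[\lambda]$.

There are generators $x_\kappa$, of degree $2m_\kappa+1$, with equivariant extensions that restrict to $\lambda^{m_\kappa}t_\kappa$ for some basis $t_\kappa$ of $H^1(F)$. For the sphere take the Thom class of a fixed point. For a group $K$ take the transgressions in $H^*(LBK)=H^*_K(K)$ of the basic invariant polynomials. They restrict to the differentials of these polynomials, which are independent at a regular element. In both cases $\sum_\kappa m_\kappa=(n-r)/2$.

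The cohomology of each component of $LM$ is the free graded commutative algebra on the $x_\kappa$ and $\bar x_\kappa$. By Leray--Hirsch the same holds equivariantly over $\Q[\lambda]$. On $LF$ these generators restrict to $\lambda^{m_\kappa}t_\kappa$ and $\lambda^{m_\kappa}\bar t_\kappa$, and the $\bar t_\kappa$ are linear coordinates on $\pi_1F$. Each component of $LM$ contains the loops of $F$ from a coset of finite index in $\pi_1F$. Hence the restriction $H^*_\T(LM^p)\to H^*_\T(LF^p)$ is injective.

Embed $M$ equivariantly, so that $e$ has an equivariant extension $e_\T$. Over $B\times LF^p$, near $Z$, the bundle $\cn$ splits as $\cn_F\oplus(V\otimes E)$, where $E$ is the normal representation. The section $s$ lies in the first summand. The rational Chern classes of the flat bundle $V\otimes\mathbb C$ vanish. So $e_\T$ restricts to a nonzero multiple of $\lambda^{k(n-r)/2}e_F$.

Every $y\in H^*(LM^q)$ extends equivariantly. By injectivity and the case of the torus, the components of $e_\T\cup\rho^*y$ in $H^*(B)$ vanish if $q\ge2$, and lie in $W_r$ if $q=1$. For $q=1$ we have $l=k+1$. Both sides of the equivariant version of \eqref{closed} then restrict to nonzero multiples of $\lambda^{l(n-r)/2}\prod_\kappa\xi[t_\kappa]^l$, so they agree for a suitable $c$. Now set $\lambda=0$. By \eqref{expand}, the components of \eqref{closed} are the coefficients of the polynomials $\prod_\kappa\Omega_{J_\kappa}(a^\kappa)$, and these span $W_r$.
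\end{proof}

This proves Theorem \ref{genus}(i).

\subsection{Vanishing below the critical degree}

\begin{proof}[Proof of Theorem \ref{genus}(ii)]
Close up $\Sigma$ with a sphere with $p+1$ holes. The result has genus $g+p$, and the arcs $\eta_i$ close up to curves dual to the $\delta_i$. The action on homology maps $\Mod(\Sigma)$ to the algebraic group $\mathbf P\subset Sp_{2g+2p}$ that fixes every $\delta_i$. This group is the semidirect product of $Sp_{2g}$ and a unipotent group with Lie algebra
\[
\fu=\fu_1\oplus\fu_2,\qquad \fu_1=H\otimes\Q^p,\quad \fu_2=\mathrm{Sym}^2\Q^p .
\]
Here $\fu$ is the nilradical of the parabolic subalgebra with Levi factor $\mathfrak{gl}_p\oplus\mathfrak{sp}_{2g}$.

The cocycles $\xi_i$ are restrictions of algebraic cocycles of $\mathbf P$. By Hochschild \cite{Ho}, the algebraic group cohomology of $\mathbf P$ with coefficients in a representation $E$ is $H^*(\fu;E)^{Sp_{2g}}$, compatibly with products. In these terms $\xi_i$ is the cocycle $Y\mapsto Y\eta_i$. It takes $\fu_1$ to $H$ and $\fu_2$ to the span of the $\delta_j$. So $\Omega_J(a)$ comes from a cocycle in $\bigwedge^{2g}\fu_1^*\otimes\bigwedge^{|J|}\fu_2^*$. An element of $W_r$ of degree $2gr+t$ therefore comes from an $Sp_{2g}$-invariant class of bidegree $(2gr,t)$. The bidegree is well defined on cohomology, since it is determined by the degree and the weight under the centre of the Levi factor.

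We apply Kostant's theorem \cite{Ko}. Put $\varrho=(p+g,\dots,2,1)$. Then $H^*(\fu)$ is a sum of irreducible Levi modules, one for each signed permutation $w$ such that $w\varrho$ is dominant for the Levi factor. The module of $w$ has highest weight $w\varrho-\varrho$. It is generated by the exterior product of the duals of the root vectors for those positive roots $\alpha$ with $\langle w\varrho,\alpha\rangle<0$.

This module is trivial under $Sp_{2g}$ exactly when $w\varrho$ ends in $(g,\dots,1)$. Its first $p$ entries then have absolute value greater than $g$. Suppose that $d$ of them are negative. Among the roots $e_i\pm e_j$ of $\fu_1$, where $i\le p<j$, exactly $2gd$ are negative on $w\varrho$. Among the roots $e_i+e_{i'}$ of $\fu_2$, where $i\le i'\le p$, at least $d(d+1)/2$ are. Since $g\ge1$, bidegree $(2gr,t)$ forces $d=r$ and $t\ge r(r+1)/2$. So $W_r$ vanishes below degree $d(g,r)$.
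\end{proof}

\subsection{Detection on configuration spaces}

Let $C$ be a closed Riemann surface of genus $g$ with one point removed. Let $\Conf\subset C^p$ be the space of ordered configurations $(z_1,\dots,z_p)$, and trivialize $TC$. Remove small discs around the $z_i$, marked by means of the trivialization, and a disc around the puncture. This defines a map $\Conf\to\cm_{g,p+1}$, along which we pull back $W_r$.

We use Totaro's description \cite{To} of the Leray spectral sequence of the inclusion $\jmath\colon\Conf\to C^p$. For $y\in H^1(C)$, write $y^{(i)}$ for its pullback from the $i$th factor. The algebra $E_2$ is generated over $H^*(C^p)$ by classes $\omega_{ij}=\omega_{ji}$ of bidegree $(0,1)$, subject to
\[
\omega_{ij}\omega_{jm}+\omega_{jm}\omega_{mi}+\omega_{mi}\omega_{ij}=0,\qquad y^{(i)}\omega_{ij}=y^{(j)}\omega_{ij}.
\]
The differential $d_2\omega_{ij}$ is the class of the diagonal $z_i=z_j$, which lies in $H^1(C)\otimes H^1(C)$. The higher differentials vanish by the weight argument of \cite{To}. Namely, all differentials are morphisms of mixed Hodge structures \cite{Ar}. Since only one point was removed, $H^*(C)$ is pure, so $E_2^{s,t}$ is pure of weight $s+2t$. Only $d_2$ preserves this weight.

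\begin{proof}[Proof of Theorem \ref{genus}(iii)]
\emph{Leading terms.} We claim that $\prod_\kappa\Omega_{J_\kappa}(a^\kappa)$ lies in filtration $2gr$ and is represented in $E_2$, up to sign, by
\begin{equation}\label{lead}
\prod_{\kappa=1}^r\ \Big(\prod_y\sum_ia_i^\kappa\,y^{(i)}\Big)\Big(\prod_{j\in J_\kappa}\sum_{i\ne j}a^\kappa_i\,\omega_{ij}\Big),
\end{equation}
where $y$ runs through a basis of $H^1(C;\Z)$.

Fix $a$, and choose a section of $\ct=\Lambda\otimes\R/\Z$ over $\Conf$ with class $\xi(a)$. By Lemma \ref{torus}, $\pm\Omega_J(a)$ is the pullback of the zero section in the quotient of $\ct$ by the circles spanned by the $\delta_i$ with $i\notin J$. Over $\Conf$ the local system $H=H_1(C;\Z)$ is constant. The image of $\xi_i$ in $H^1(\Conf;H)$ records, up to sign, the homology class of the path of $z_i$. Choose a map $\mathrm{AJ}\colon C\to H\otimes\R/\Z$ that induces this identification on $H_1$. After a homotopy, our section projects to
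\[
f_a=\sum_ia_i\,\mathrm{AJ}(z_i).
\]
Note that $f_a$ is defined on all of $C^p$.

Let $O$ be a small ball around $0$ in $H\otimes\R/\Z$, with Thom class $\tau$. A splitting of the real vector bundles $\Lambda_\R\to H_\R$ identifies the part of $\ct$ above $O$ with $O\times(\R/\Z)^p$. Over $\Conf\cap f_a^{-1}O$ the section thus has $p$ circle-valued components, which define classes $w_1,\dots,w_p$ in $H^1$. Then
\[
\Omega_J(a)=\pm f_a^*\tau\cup\prod_{j\in J}w_j,
\]
extended by zero.

Consider a small loop in which $z_i$ circles $z_m$. It acts trivially on $\Lambda$. It changes $\eta_i$ by $\delta_m$ and $\eta_m$ by $\delta_i$, up to a common sign, and it fixes the classes of the other arcs. So $\xi(a)$ takes the value $\pm(a_i\delta_m+a_m\delta_i)$ on this loop. It follows that the image of $w_j$ in $H^0(f_a^{-1}O;R^1\jmath_*\Q)$ is the restriction of $\pm\sum_{i\ne j}a_i\omega_{ij}$.

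The Leray spectral sequence is multiplicative and natural with respect to supports. The class $f_a^*\tau$ comes from $C^p$, where its image is $\pm\prod_y\sum_ia_iy^{(i)}$. This proves \eqref{lead}.

\emph{A test for boundaries.} Assign colours $c(i)\in\{1,\dots,r\}$ to the indices, using each colour $2g+r+1$ times. Let $\mathfrak C$ be the exterior algebra on $H^1(C)\otimes\Q^r$ and on further generators $v_{\kappa\kappa'}=v_{\kappa'\kappa}$. Write $y_\kappa=y\otimes e_\kappa$. Define a differential by letting $dv_{\kappa\kappa'}$ be the diagonal class, with its two factors placed in the colours $\kappa$ and $\kappa'$. The algebra $\mathfrak C$ is modelled on the complex of B\"odigheimer and Cohen \cite{BC}. Its top element, the product of all generators, is not a boundary, because $d$ lowers the number of $v$'s.

The term $E_2$ is a direct sum indexed by the partitions of $\{1,\dots,p\}$ together with a degree, $0$ or $1$, for the class of $C$ carried by each block. Call a summand \emph{good} if every block is either a singleton of degree $1$ or a pair of degree $0$. The good summands are spanned by the monomials in which each index occurs exactly once. Define a linear map $\Phi\colon E_2\to\mathfrak C$ on these monomials by the substitution
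\[
y^{(i)}\mapsto y_{c(i)},\qquad\omega_{ij}\mapsto v_{c(i)c(j)},
\]
and let $\Phi$ be zero on the other summands.

The differential $d_2$ splits a block of degree $0$ into two blocks of degree $1$. It kills a block of degree $1$, because $H^2(C)=0$. So a term of $d_2x$ is good if and only if $x$ is good. Hence $\Phi$ is a chain map. In particular, a cycle that $\Phi$ sends to a nonzero multiple of the top element is not a $d_2$-boundary.

\emph{A nonzero class.} Let $a^\kappa\in\{0,1\}^p$ be the indicator vector of the colour $\kappa$. Consider
\[
\Theta=\prod_\kappa\Big(\prod_y\sum_{c(i)=\kappa}y^{(i)}\Big)\Big(\prod_{\kappa'\ge\kappa}\ \sum_{c(j)=\kappa'}\ \sum_{c(i)=\kappa,\ i\ne j}\omega_{ij}\Big).
\]
Expanding the sums over $j$ writes $\Theta$ as a sum of terms \eqref{lead}. So $\Theta$ represents an element of $W_r$ of degree $2gr+r(r+1)/2$.

Now expand $\Theta$ completely. Each monomial has $2g+r+1$ places for indices of each colour, which is the number of such indices. So good monomials occur. They all have the same image under $\Phi$, namely the product of all the generators in one fixed order. Therefore $\Phi(\Theta)$ is a nonzero multiple of the top element, and $\Theta$ is nonzero in $E_3=E_\infty$. Thus $W_r$ is nonzero in degree $d(g,r)$. Proposition \ref{formula} completes the proof.
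\end{proof}

For spheres we can name the inputs.

\begin{corollary}
Let $n\ge3$ be odd, and let $\mathbf u$ generate $H_{2n-1}(LS^n;\Q)$. For every $g\ge1$ there is a class $z\in H_{2g+1}(\cm_{g,(2g+2)+1};\Q)$ such that
\[
\mu\big(z\times\underbrace{\mathbf u\times\dots\times\mathbf u}_{2g+1}\times[\mathrm{pt}]\big)=[S^n].
\]
No class of smaller degree and the same genus acts nontrivially.
\end{corollary}

\begin{proof}
Take $r=1$, $p=2g+2$ and $J=\{p\}$. Counting good monomials shows that $\Phi$ sends \eqref{lead} to $(2g+1)!\,a_1\cdots a_{2g+1}$ times the top element. So the coefficient of $a_1\cdots a_{2g+1}$ in $\Omega_{\{p\}}(a)$ is nonzero. By \eqref{expand} and \eqref{closed}, this coefficient is a nonzero multiple of the matrix coefficient for the stated inputs and the output class $\ev^*x_1$. The output lies in $H_n(LS^n;\Q)=\Q[S^n]$, so a suitable $z$ exists. The last statement is Theorem \ref{genus}(i) and (ii).
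\end{proof}

By Theorem \ref{main}, the count of gradient flow surfaces in an odd sphere is therefore nonzero on homology in every genus, for every choice of Morse--Smale data.

\end{document}
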